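# Binding, delocalization and entanglement of boundary-induced defects in the one-dimensional extended Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Open boundaries can force a domain wall into the insulating ground states of the one-dimensional extended Bose-Hubbard model. Simulations and a trial wave function suggest that the wall adds only a finite amount to the entanglement entropy. We prove this for the full Hamiltonian, with unbounded occupations, in the Mott and density wave regimes. The hopping is small but independent of the chain length. We also determine the dependence on edge potentials and doping. Each edge binds the defect beyond a sharp threshold, which we compute to leading order. For an unbound defect, and throughout the critical window, we obtain the limits of the low-energy spectrum, the single particle density matrix and the whole entanglement spectrum. Any fixed number $M$ of bosons added to the Mott insulator forms an impenetrable gas when the edges do not bind them. The allowed range of hopping does not depend on $M$, and the excess entropy is finite for each $M$ but grows logarithmically with $M$.

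## I. Introduction

Dipolar atoms in optical lattices realize the extended Bose-Hubbard model (EBHM), in which bosons repel each other on the same site and on neighboring sites [1]. In one dimension and at unit filling, the model has three insulating phases: the Mott insulator (MI), the Haldane insulator (HI) and the density wave (DW) [2]. Experiments and most simulations use open chains, so one needs to know which features of a ground state come from its edges.

Stumper and Okamoto [3] found numerically that open edges often create a defect that spreads over the whole chain. Describing its position by a sine wave, they obtained the excess entropy $-p\ln p-(1-p)\ln(1-p)$, where $p$ is the probability that the defect lies left of the cut. They concluded that the accompanying long-ranged correlations do not signal the gapless bulk phase suggested in Ref. [4]. Their effective Hamiltonian is derived to second order for $V\gg U\gg J$. It is solved after dropping edge terms as large as the hopping of the wall, and the additivity of the entropy rests on an assumed form of the dressed states.

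In this work we prove their formula at strong coupling without these assumptions, and go beyond it in three ways.

1. We locate the transition at which an edge binds the defect and give the entropy throughout the critical window. The sine wave is one limit of a two-parameter family.
2. We treat $U/2<V<U$, the range of $V/U$ used in the DW simulations of Ref. [3]. At small hopping, the walls of even chains in this range differ from those proposed there.
3. We treat any number of bosons added to the MI. This shows how the logarithmic entropy of a superfluid builds up from finite contributions.

Several parts of this picture are known in other settings. The binary entropy of a quasiparticle has been obtained numerically and in field theory [5], and extended to kinks [6]. For frustrated Ising rings it is supported by numerics and a quasi-adiabatic argument [7]. The binding transition is the analog of the wetting transition in Ising and XY chains, whose crossover functions were found using free fermions [8]; see also Ref. [9]. Convergent expansions exist for quasiparticle dispersions in spin-1/2 systems [10]. A dilute gas of doped bosons is commonly expected to be impenetrable [11], and the entropy of the ideal impenetrable gas is known [12]. For the EBHM itself, the most recent study of edge potentials that we know is numerical [13]. What is new here is a proof of these limits for the ground state of an interacting chain with no exact solution, together with the thresholds for this model.

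Section II introduces the model and states the result on the spectrum. Sections III and IV treat correlations and entanglement, and Sec. V concludes. The proofs are in the appendices.

## II. Model

We consider $N$ bosons on $L$ sites, with no cutoff on the occupations:

$$
H=-J\sum_{i=1}^{L-1}(a_i^\dagger a_{i+1}+{\rm h.c.})+\frac U2\sum_{i=1}^L n_i(n_i-1)+V\sum_{i=1}^{L-1}n_in_{i+1}+\mu_{\rm l}n_1+\mu_{\rm r}n_L .\tag{1}
$$

For $J>0$ the ground state is unique by the Perron-Frobenius theorem.

### A. Observables

We study the levels $E_0<E_1\le\dots$ at fixed $N$ and the correlation function $C_{\rm SF}(i,i')=\langle a_i^\dagger a_{i'}\rangle$. The entanglement spectrum is the list of eigenvalues of the reduced density matrix of the first $l$ sites, and $S_L(l)$ is its von Neumann entropy.

Bulk quantities refer to a chain without a defect. This means $N=L$ in the MI regime, and $N=L+1$ with $L$ odd in the DW regime. Appendix D shows that, far from the edges, its entanglement spectrum and entropy converge as $L\to\infty$. We call the limits $\lambda^{\rm bulk}$ and $S_{\rm bulk}$.

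### B. Boundary conditions

Table I lists the cases we treat. We write $M$ for the number of defects, so $M\ge1$ is arbitrary in the first row and $M=1$ in the others. A single defect has $d$ positions, giving occupation states $\psi_1,\dots,\psi_d$ ordered from left to right. The quantity $\nu$ is the value of $n_1$ in $\psi_1$ minus its value in $\psi_2$. We set $n_*=1$ in the MI regime and $n_*=0$ in the DW regime.

**Table I.** Defects, stiffness $\mathcal D$ and binding threshold $\mu_c$, with $\tau_m=2/|mV-U|$. The relative error of $\mathcal D$ is $O(J)$. The error of $\mu_c$ is $O(J^2)$ in the first and last rows and $O(J^3)$ in the others.

| Case | Range | $L$; $N$ | Defect | $d$ | $\nu$ | $\mathcal D$ | $\mu_c$ |
|---|---|---|---|---|---|---|---|
| MI | $0\le V<U/2$ | any; $L+M$ | 11211 | $L$ | $1$ | $2J$ | $V-2J$ |
| DW$_0$ | $V>U$ | even; $L$ | 2002 | $\frac L2+1$ | $-2$ | $\tau_1J^2$ | $(\tau_1-\tau_3)J^2$ |
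| DW$_1$ | $V>U/2$ | odd; $L$ | 20102 | $\frac{L+1}2$ | $-1$ | $\tau_2J^2$ | $(2\tau_2-2\tau_3+\frac1{2V})J^2$ |
| DW$_2$ | $U/2<V<U$ | even; $L$ | 201102 | $\frac L2$ | $-1$ | $(\tau_1+\tau_2)J^2$ | $(\tau_1+2\tau_2-2\tau_3+\frac1V)J^2$ |
| DW$_+$ | $U/2<V<U$ | even; $L+1$ | 0210, 0120 | $L$ | $-1$ | $\frac43J$ | $J$ |

### C. Relation to a continuum problem

For $\kappa_{\rm l},\kappa_{\rm r}\in(-\infty,\infty]$, let $\omega_1<\omega_2<\dots$ and $u_1,u_2,\dots$ be the eigenvalues and real normalized eigenfunctions of

$$
-u''=\omega u,\qquad u'(0)=\kappa_{\rm l}u(0),\qquad u'(1)=-\kappa_{\rm r}u(1).\tag{2}
$$

The value $\kappa=\infty$ means a hard wall, where $u=0$.

**Theorem 1.** Fix a row of Table I and $U,V$ in its range. There are $J_0,w_0>0$, independent of $L$ and $M$, with the following property. For $0<J\le J_0$ there are a number $\mathcal D>0$ and a real analytic function $\gamma(\mu)$ on the interval $|\mu-Vn_*|\le w_0$. This function has exactly one zero $\mu_c$, with $\gamma'(\mu_c)=\nu+O(J)$. The values of $\mathcal D$ and $\mu_c$ are those of Table I. For edge potentials in this interval the following holds.

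(a) Let $L\to\infty$ at fixed $M$, with $\gamma(\mu_{\rm l})\,d/\mathcal D\to\kappa_{\rm l}$ and $\gamma(\mu_{\rm r})\,d/\mathcal D\to\kappa_{\rm r}$. Then $d^2(E_n-E_0)/\mathcal D$ converges to the $n$th excitation energy of $M$ free fermions in the levels $\omega_a$.

(b) Let $M=1$, and fix the potentials so that $\gamma<0$ at one edge or both. Then the ground state is $\mathcal U\sum_jv_j|\psi_j\rangle$, where $\mathcal U$ is the quasi-local unitary of Appendix A and $v_j$ decays exponentially with the distance from the ends, uniformly in $L$.

The constants $J_0,w_0$ can be chosen uniformly for $V$ in compact subsets of the range. Theorems 2 and 3 below refer to the same parameter region.

A fixed potential with $\gamma>0$ acts as a hard wall, while $\mu=\mu_c$ gives $\kappa=0$. The gap is therefore asymptotic to $3\pi^2\mathcal D/d^2$, $2\pi^2\mathcal D/d^2$ or $\pi^2\mathcal D/d^2$ when no edge, one edge or both edges are critical. The critical window has width of order $\mathcal D/d$.

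The boundary conditions of Ref. [3] fit in as follows. In every DW row $\mu_c>0$, so plain open edges are hard walls. In the DW rows with $N=L$, the potentials $\mu_{\rm l}=-\mu_{\rm r}=2J$ bind the defect to the left edge. For the MI with one extra boson, no edge potentials and $V\le w_0$, the boson becomes bound as $V$ increases through

$$
V_c=2J+\frac{3J^2}{2U}+O(J^3).\tag{3}
$$

At $U=6J$ the first two terms give $2.25J$, close to the value $2.4J$ observed in Ref. [3]. We do not claim that this coupling lies within the proven range.

## III. Correlation functions

Let $\Phi$ be the symmetric function on $[0,1]^M$ that equals $\det[u_a(x_b)]_{a,b\le M}/\sqrt{M!}$ for $x_1<\dots<x_M$. Its one-body density matrix is

$$
\rho_M(x,y)=M\int\Phi(x,\xi)\,\Phi(y,\xi)\,d^{M-1}\xi .
$$

In particular, $\rho_1(x,y)=u_1(x)u_1(y)$.

**Theorem 2.** Take the limit of Theorem 1(a), with $i/L\to x$, $i'/L\to y$ and $0<x<y<1$. In the case MI, and in the case DW$_1$ with $i,i'$ odd,

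$$
d\cdot C_{\rm SF}(i,i')\to Z\rho_M(x,y),\qquad Z=2+O(J).\tag{4}
$$

The weight $Z$ does not depend on $M$ or on the edge potentials. In the cases DW$_0$, DW$_2$ and DW$_+$, one has $|C_{\rm SF}(i,i')|\le Ce^{-c|i-i'|}$ uniformly in $L$.

This gives the exact shape of the $1/L$ plateau found in Ref. [3]. It also explains why the plateau is absent in even DW chains. There the defect exchanges the two sublattices, so moving it requires changing every site along the way.

## IV. Entanglement entropy

Let $p_1,\dots,p_M$ be the eigenvalues of the overlap matrix [12]

$$
\mathbb A_{ab}=\int_0^xu_a(y)u_b(y)\,dy,\qquad a,b\le M .
$$

**Theorem 3.** Take the limit of Theorem 1(a), with $l/L\to x\in(0,1)$. The ordered entanglement spectrum converges in $\ell^1$ to

$$
\lambda^{\rm bulk}\otimes\bigotimes_{a=1}^M\{p_a,1-p_a\},\tag{5}
$$

and

$$
S_L(l)\to S_{\rm bulk}+S^{\rm extra},\qquad S^{\rm extra}=-\sum_{a=1}^M\big[p_a\ln p_a+(1-p_a)\ln(1-p_a)\big].\tag{6}
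$$

In the setting of Theorem 1(b), the same holds with $p_1\in\{0,1\}$ if exactly one edge has $\gamma<0$, and with $p_1=1/2$ if $\mu_{\rm l}=\mu_{\rm r}$.

For one defect and equal, fixed edge potentials, there are thus three possibilities:

$$
p_1=\begin{cases}x-\dfrac{\sin2\pi x}{2\pi},&\gamma>0,\\[4pt] x,&\gamma=0,\\[2pt] 1/2,&\gamma<0.\end{cases}\tag{7}
$$

The first line is the formula of Ref. [3]. The third accounts for the plateau of height $\ln2$ seen there when the extra boson sits at the edges.

For hard walls, $S^{\rm extra}$ is unbounded in $M$. At $x=1/2$, completeness of the $u_a$ gives

$$
S^{\rm extra}\ge4\ln2\;{\rm tr}\,\mathbb A(1-\mathbb A)=4\ln2\sum_{a\le M<b}\Big(\int_0^{1/2}u_au_b\Big)^2 .
$$

For odd $b-a$ the integral has modulus at least $\frac1\pi\big(\frac1{b-a}-\frac1{b+a}\big)$, so the sum grows at least like $\ln M$. The asymptotics derived in Ref. [12] for this matrix is

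$$
S^{\rm extra}=\tfrac16\ln(M\sin\pi x)+O(1).
$$

This is the conformal law with central charge one, with $M$ in place of $L$. Because $J_0$ does not depend on $M$, it applies at fixed $J$ when $L\to\infty$ is followed by $M\to\infty$.

## V. Conclusion

At strong coupling, the low-energy behavior of a defect created by open boundaries is fixed by its stiffness and one parameter per edge. The entanglement spectrum factorizes in the limit into a bulk part and a defect part. A single defect adds at most $\ln2$ to the entropy, and a logarithm appears only as the number of doped bosons grows.

The proof requires small $J$, and we have not estimated $J_0$. It does not reach the HI phase, where the picture of Ref. [3] remains unproved. We have also not treated finite doping density, the line $V=U/2$, even chains at $V=U$, or even chains with $N=L+1$ and $V>U$.

## Appendix A: Domain wall states

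Constants $C,c>0$ depend only on $U$ and $V$. Primed constants, and error terms that refer to $L\to\infty$, may also depend on $J$, $M$ and the sequence of edge potentials.

Add two ghost sites with fixed occupations $n_0=n_{L+1}=n_*$, as in Ref. [13]. Then

$$
H=H_0+JK+w_{\rm l}n_1+w_{\rm r}n_L,\qquad w_{\rm l,r}=\mu_{\rm l,r}-Vn_* .
$$

Here $JK$ is the hopping term, and $H_0$ contains the $U$ and $V$ terms, including the two ghost bonds.

### 1. Classical energies

We call an occupation sequence a *word*. The *vacua* are $\dots111\dots$ in the MI regime and the two translates of $\dots2020\dots$ in the DW regime. The *reference words* on $\mathbb Z$ are the vacua and all words with one defect of the chosen row of Table I.

A word on an interval $I$ is *admissible* if it is the restriction of a reference word. Let $P_I$ project onto these words, and put $Q_I=1-P_I$. A *sector* of $I$ fixes the particle number $N_I$ and the occupations of the two end sites. A bond is *bad* if its pair of occupations occurs in no vacuum. Define

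$$
\mathcal B_I=\sum_{\text{bad bonds in }I}(1+n_i^2+n_{i+1}^2).
$$

**Lemma 1.** Consider a sector of $I$ containing an admissible word. Let $\mathcal E_I$ be the part of $H_0$ inside $I$, minus its minimum on the sector. Then $\mathcal E_I=0$ on admissible words, $\mathcal E_I\ge c$ on all others, and $\mathcal B_I\le C(1+\mathcal E_I)$. A vacuum word is the only admissible word in its sector.

*Proof.* Pick an admissible word and a reference word $\sigma$ extending it. Continue every word of the sector by $\sigma$ outside $I$. This preserves energy differences, because the end occupations are fixed. It therefore suffices to study finite modifications of $\sigma$ with the same particle number. We show that $\sigma$ is a minimizer, that all minimizers are reference words, and that the bounds hold.

*MI.* Put $\delta_i=n_i-1$ and $\mathcal O=\sum_i\delta_i(\delta_i-1)/2$. Up to a constant, $H_0=U\mathcal O+V\sum_i\delta_i\delta_{i+1}$. A bond term is negative only if one site is empty and the other has $\delta\ge1$. Charge $-V$ to the empty site and $-V(\delta-1)$ to the other. This gives

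$$
U\mathcal O+V\sum_i\delta_i\delta_{i+1}\ge(U-2V)\,\mathcal O.\tag{A1}
$$

Since $\sum\delta_i\in\{0,1\}$, the words with $\mathcal O=0$ are reference words, and they have zero energy. Also $\sum\delta_i^2=2\mathcal O+\sum\delta_i$, which bounds $\mathcal B_I$.

*DW.* For a bond with occupations $(a,b)$ put $q=a+b-2$, and let $\tilde V=V-U/2>0$. The sum $\sum q$ is fixed. Up to a constant, $H_0$ equals

$$
G=\sum_{\rm bonds}\Big[\frac U4q(q+1)+\tilde Vab\Big].
$$

Each term is nonnegative and vanishes only for the bonds 20, 02, 10 and 01. The values of $G$ lie in the discrete set $\frac U2\mathbb N+\tilde V\mathbb N$, which gives the gap. The number of bonds 10 and 01 is at most $2+\sum_{q>0}q\le2+CG$, which gives the bound on $\mathcal B_I$. The minimizers are as follows.

- For a vacuum, $\sum q=0$, and $G=0$ forces the vacuum itself.
- For DW$_1$, $\sum q=-2$, and $G=0$ forces exactly one singly occupied site.
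- For DW$_0$ and DW$_2$, $\sum q=-2$ and the occupied sublattice changes. The change requires a bond 00, of cost $U/2$, or a bond with $ab>0$, of which 11 is the cheapest, at cost $\tilde V$. The minimizers are thus the walls 2002 for $V>U$ and 201102 for $V<U$. Each wall exhausts $\sum q$, so no other defect is present.
- For DW$_+$, $\sum q=0$ and the sublattice changes, so some bond has $q>0$. A bond with $q\ge2$ costs at least $3U/2$. A site with $n=3$, together with the change of sublattice, costs at least $U+\tilde V$. Both exceed the cost $U/2+2\tilde V$ of a bond 21 or 12, since $\tilde V<U/2$. The minimizers are thus the walls 0210 and 0120. ∎

We call an operator *local on $I$* if it acts on $I$ and preserves the sectors of $I$. Lemma 1 has two consequences. First, $n_i\le C(1+\mathcal E_I)^{1/2}$ for $i\in I$. Second, an operator that is local on $I'\subset I$ and commutes with $P_{I'}$ also commutes with $P_I$. Indeed, it and its adjoint connect an admissible word only to words of the same energy.

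### 2. Dressing transformation

We remove the coupling between admissible and other words by successive conjugations. Solving the linearized equation with the full Hamiltonian of each interval is an idea of Fröhlich and Pizzo, later extended to unbounded interactions and degenerate ground states [14]. The parallel iteration follows Ref. [15]. Here the low-energy space has dimension of order $L$, and number conservation controls the unbounded terms.

An *interaction* is a sum $\Phi=\sum_I\Phi_I$ of local terms on intervals $I\subset[0,L+1]$. Put $|\Phi_I|=\|\Phi_I(1+N_I)^{-1}\|$ and

$$
\|\Phi\|_\alpha=\sup_i\sum_{I\ni i}e^{\alpha|I|}\|\Phi_I\|,\qquad|\Phi|_\alpha=\sup_i\sum_{I\ni i}e^{\alpha|I|}|\Phi_I| .
$$

Let $|\Phi|^*_\alpha$ be the second norm with an extra factor $|I|^2$. We assign the hopping on bond $(i,i+1)$ to $[i-1,i+2]$, and the edge terms to $[0,2]$ and $[L-1,L+1]$.

Each term splits into a block-diagonal part $\Phi_I^{\rm d}=P_I\Phi_IP_I+Q_I\Phi_IQ_I$ and a remainder $\Phi_I^{\rm o}$. Admissible words have $N_I\le2|I|$, so $\|\Phi^{\rm o}_I\|\le C|I||\Phi_I|$.

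We assign $[\Phi_I,A_{I'}]$ to $I\cup I'$. Since $A_{I'}$ conserves $N_{I\cup I'}$, its weighted norm is at most $2|\Phi_I|\|A_{I'}\|$. Summing over overlapping intervals costs a factor $|I|$ or $|I'|$, which we absorb by lowering $\alpha$. Doing so $k$ times, in steps $\delta/k$, gives for $\mathfrak a\Phi=[\Phi,A]$

$$
|\mathfrak a^k\Phi|_{\alpha-\delta}\le k!\,(C\|A\|_\alpha/\delta)^k\,|\Phi|_\alpha .\tag{A2}
$$

The same bound holds for $\|\cdot\|$, and for terms $\Phi_I$ that lower $N_I$ by one.

We call an interaction *covariant* if its terms on ghost-free intervals of equal length are reflection symmetric translates of one another.

**Lemma 2.** Let $D$ be covariant and block diagonal, with $|D|_1\le\eta$. On a sector as in Lemma 1, $\sum_{I'\subset I}D_{I'}$ is a constant plus an operator $Y$ that commutes with $P_I$ and obeys

$$
\|(1+\mathcal E_I)^{-1/2}\,Y\,(1+\mathcal E_I)^{-1/2}\|\le C\eta .
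$$

*Proof.* By Lemma 1, vacuum words are left and right eigenvectors of $D_{I'}$. For $I'$ of length $\ell$ in the interior of $I$, choose numbers $e_\ell,\tilde e_\ell$, of size at most $C\ell|D_{I'}|$, such that

$$
\tilde D_{I'}=D_{I'}-e_\ell-\tilde e_\ell\,(n_{\min I'}+n_{\max I'})\tag{A3}
$$

annihilates the vacua. In the DW regime this is possible because the bracket distinguishes the two vacua for odd $\ell$, while for even $\ell$ they are mirror images.

On all other words, $1+N_{I'}\le C\ell\,\mathcal B_{I'}$. Hence

$$
|\langle\phi,\tilde D_{I'}\phi'\rangle|\le C\ell^2|D_{I'}|\,\|\mathcal B_{I'}^{1/2}\phi\|\,\|\mathcal B_{I'}^{1/2}\phi'\| .
$$

The Cauchy-Schwarz inequality and $\sum_{I'}\ell^2|D_{I'}|\mathcal B_{I'}\le C\eta\,\mathcal B_I$ give the required bound for these terms.

For each $\ell$, the subtracted terms add up to a constant on the sector, apart from the particle numbers of $\ell-1$ sites at each end. These leftovers, and the terms $D_{I'}$ containing an end of $I$, have total weight $C\eta$. They are controlled by $1+N_{I'}\le C|I'|(1+\mathcal E_I)$. ∎

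**Lemma 3.** Let $\alpha_n=1+1/(n+1)$. There is $\epsilon>0$ such that, for complex $|J|,|w_{\rm l}|,|w_{\rm r}|<\epsilon$, there are interactions $A_n$ with $\|A_n\|_{\alpha_n}\le C2^{-n}|J|$ for which $\mathcal U=e^{A_0}e^{A_1}\cdots$ satisfies

$$
\mathcal U^{-1}H\mathcal U=H_0+w_{\rm l}n_1+w_{\rm r}n_L+JK^{\rm d}+J^2D^{(2)}.\tag{A4}
$$

The interaction $D^{(2)}$ is block diagonal and analytic in the parameters, with $|D^{(2)}|_1\le C$. For real parameters, $\mathcal U$ is real and unitary. Each term on an interval $I$ depends only on the terms of $H$ within $I$, in a way that respects translations and reflection.

*Proof.* Suppose the Hamiltonian at step $n$ is $H_0+D+R$, with $D$ block diagonal and $R$ off diagonal. Put $\eta_n=|D|^*_{\alpha_n}$ and $r_n=\|R\|_{\alpha_n}$. Initially $\eta_0\le C\epsilon$ and $r_0\le C|J|$.

*Linear equation.* On each sector of $I$ containing an admissible word, we solve

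$$
[\mathcal E_I+Y,A_I]=-R_I
$$

for an off-diagonal $A_I$. On the other sectors $R_I=0$, and we set $A_I=0$. For $\Xi=\mathcal E_I^{1/2}Q_IA_IP_I$ the equation reads

$$
\Xi+\mathcal E_I^{-1/2}Y\mathcal E_I^{-1/2}\,\Xi-\mathcal E_I^{-1}\,\Xi\,Y=-\mathcal E_I^{-1/2}Q_IR_IP_I .
$$

By Lemmas 1 and 2, a Neumann series solves it when $\eta_n$ is small. The other block is treated in the same way, so

$$
\|(1+\mathcal E_I)^{1/2}A_IP_I\|+\|P_IA_I(1+\mathcal E_I)^{1/2}\|\le C\|R_I\|.\tag{A5}
$$

By uniqueness, $A_I$ is real and anti-Hermitian for real parameters.

*Conjugation.* Since $A_I$ preserves the end occupations of $I$, it commutes with all terms of $H_0$ not contained in $I$. Thus $[H_0+D,A]=B-R$, where $B$ is the sum of $[D_{I'},A_I]$ over intervals $I'$ that meet $I$ without being contained in it. It follows that

$$
e^{-A}(H_0+D+R)e^A=H_0+D+B+\sum_{k\ge1}\mathfrak a^k\Big[\frac R{k!}+\frac{B-R}{(k+1)!}\Big].
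$$

We add the block-diagonal parts of the new terms to $D$. The rest is the new $R$.

*Estimates.* Lemma 1 and Eq. (A5) give

$$
\|[D_{I'},A_I]P_{I\cup I'}\|+\|P_{I\cup I'}[D_{I'},A_I]\|\le C|I'|\,|D_{I'}|\,\|R_I\| .
$$

Each $I'$ in $B$ contains an end of $I$, so the sum over $I'$ produces no factor $|I|$. The sum over $I$ produces a factor $|I'|$, which the starred norm absorbs. Hence $\|B^{\rm o}\|_{\alpha_n}\le C\eta_nr_n$, with no loss in $\alpha$. For all other terms we use Eq. (A2), with $\alpha_n-\alpha_{n+1}\ge(n+2)^{-2}$. The result is

$$
r_{n+1}\le C\eta_nr_n+C(n+2)^8r_n^2,\qquad\eta_{n+1}\le\eta_n+C(n+2)^8r_n .
$$

For small $\epsilon$, induction gives $r_{n+1}\le r_n/2$ and $\eta_n\le C\epsilon$. The iteration converges uniformly, so its limit is analytic. Every step has the stated locality, which also preserves covariance.

Finally, $w_{\rm l}n_1$ commutes with $A_I$ unless $I\supset[0,2]$, and likewise on the right. The edge terms therefore do not contribute to $B$. All terms generated in the first step are then $O(J^2)$, and so are all later ones. ∎

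### 3. Effective Hamiltonian

Apply the subtraction (A3) to Eq. (A4). Attach the leftovers to intervals containing a ghost site, and subtract from the terms on those intervals their vacuum values. At fixed $N$ this gives

$$
\mathcal U^\dagger H\mathcal U={\rm const}+H_0+\sum_I\tilde D_I ,\tag{A6}
$$

where each $\tilde D_I$ commutes with $P_I$ and annihilates the vacuum words.

For $M=1$, Lemma 2 with $I=[0,L+1]$ shows that the lowest $d$ levels are, up to a constant, those of the matrix

$$
h_{jk}=\sum_I\langle\psi_j|\tilde D_I|\psi_k\rangle .
$$

Only intervals containing a bad bond of each word contribute. Up to $O(e^{-cL})$, the matrix $h$ is therefore the restriction of a bulk matrix $h^\infty$ on $\mathbb Z$, plus one exponentially localized correction at each edge. These three pieces do not depend on $L$, and they decay exponentially in $|j-k|$.

The matrix $h^\infty$ has period one, except in the case DW$_+$. There the period is two, and reflection exchanges the two kinds of rows. In every case, all rows of $h^\infty$ have the same sum $\varepsilon_0$.

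Let $P=1-Q$ project onto the states $\psi_j$. Since $P\le P_I$, we have $PA_nP=0$. Up to constants, the Taylor coefficients of $h$ at $w=0$ are therefore $PKP$ at order $J$ and $-PKQ\mathcal E^{-1}QKP$ at order $J^2$. Let $h^+$ be the half-line matrix with only the left correction. By analyticity,

$$
h^+-\varepsilon_0=T_0+(\nu w+s)|1\rangle\langle1|+\varrho,\qquad\langle v,T_0v\rangle=\sum_jt_j(v_{j+1}-v_j)^2 .\tag{A7}
$$

Here $t_j$ are the leading hopping amplitudes and $s$ is the leading row sum at the edge. With $t=\min t_j$ and $\theta=J+|w|$, the remainder obeys

$$
|\varrho_{jk}|\le C\theta t\,e^{-c|j-k|},\qquad\Big|\sum_k\varrho_{jk}\Big|\le C\theta t\,e^{-cj}.
$$

In two cases the defect moves at first order. For MI, $t_j=2J$ and $s=2J$. For DW$_+$, the $t_j$ alternate as $2J,J,2J,\dots$, and $s=J$.

In the other cases $PKP=0$. A boson hopping from occupation $a$ to occupation $b$, with outer neighbors $a'$ and $b'$, has squared amplitude $a(b+1)J^2$. The hop costs $U(b-a+1)+V(b'+a-1-a'-b)$. In units of $J^2$, the resulting energy gains are:

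- $\tau_{b'+1}$ for a hop from a doubly occupied site to an empty one, and hence $\tau_3$ for a vacuum bond;
- $1/(2V)$ for each outward hop from the core of 20102;
- $1/V$ for each outward hop from the core of 201102.

Compared with a bulk position, $\psi_1$ lacks the special bonds left of the core and has two more vacuum bonds. This gives its diagonal shift, and $s$ is $t$ plus that shift:

| Case | Process | $t/J^2$ | $(s-t)/J^2$ |
|---|---|---|---|
| DW$_0$ | $02\to11\to20$ | $\tau_1$ | $\tau_1-2\tau_3$ |
| DW$_1$ | $102\to111\to201$ | $\tau_2$ | $\tau_2+\frac1{2V}-2\tau_3$ |
| DW$_2$ | $1102\to(2002\text{ or }1111)\to2011$ | $\tau_1+\tau_2$ | $\tau_2+\frac1V-2\tau_3$ |

### 4. Proof of Theorem 1 for one defect

*Threshold.* We seek a sequence $F=1+f$ with $((h^+-\varepsilon_0)F)_j=0$ for $j\ge2$. On sequences decaying like $e^{-cj/2}$, two summations from infinity invert $T_0$, with norm at most $C/t$. For small $\theta$, a Neumann series then gives $|f_j|\le C\theta e^{-cj/2}$, with $f$ analytic in $w$.

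Define $\gamma=F_1((h^+-\varepsilon_0)F)_1$. Summing the components of $(h^+-\varepsilon_0)F$ and using the symmetry of $h^+$ gives

$$
\gamma=F_1^2\Big[\nu w+s+\sum_{j,k}\varrho_{jk}F_j/F_1\Big].\tag{A8}
$$

Fix $w_0$ so that the construction works for complex $|w|\le2w_0$, and take $J_0\ll w_0$. The last sum is $O(\theta t)$, and its $w$-derivative is $O(t)$ by Cauchy's estimate. The bracket is thus strictly monotone, with its zero at $w=-s/\nu+O(Jt)$. This gives $\mu_c$ and $\gamma'(\mu_c)$.

For Eq. (3) we need the sum in Eq. (A8) at order $J^2$ and $V=0$. A bond 11 gains $4J^2/U$ and a bond 21 gains $3J^2/(2U)$, so the diagonal shift at the edge is $-5J^2/(2U)$. The second-neighbor hopping $-2J^2/U$ is missing from rows 1 and 2. The bracket is therefore

$$
w+2J+\frac{3J^2}{2U}+O\big(J^2(J+V+|w|)\big).
$$

Setting $w=-V$ gives Eq. (3).

*Quadratic form.* On the finite chain, let $F$ be $1$ plus the corrections $f$ of both edges, and write $v_j=F_jg_j$. Expanding the squares shows that

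$$
\langle v,(h-\varepsilon_0)v\rangle=-\sum_{j<k}h_{jk}F_jF_k(g_j-g_k)^2+\gamma_{\rm l}g_1^2+\gamma_{\rm r}g_d^2+O(e^{-cL})\|g\|^2.\tag{A9}
$$

Write each difference as a sum of the increments $\nabla g_j=g_{j+1}-g_j$. The first term becomes $\langle\nabla g,\Gamma\nabla g\rangle$, where $\Gamma={\rm diag}(t_j)+O(\theta t)\ge t/2$. The matrix $\Gamma$ decays exponentially off the diagonal. Away from the edges it approaches a periodic matrix $\Gamma^\infty$ exponentially fast.

*Part (a).* Here $\gamma_{\rm l},\gamma_{\rm r}\ge-C'/d$. The inequality $g_j^2\le\|g\|^2/d+2\|g\|\|\nabla g\|$ then gives

$$
\langle v,(h-\varepsilon_0+C'd^{-2})v\rangle\ge\tfrac t4\|\nabla g\|^2+\max(\gamma_{\rm l},0)\,g_1^2+\max(\gamma_{\rm r},0)\,g_d^2 .\tag{A10}
$$

Consider unit vectors of energy $O(d^{-2})$. The linear interpolations of $\sqrt d\,g_j$, placed at the points $j/d$, are bounded in $H^1(0,1)$. A subsequence converges uniformly, and weakly in $H^1$, to a function $\varphi$ that vanishes at each hard wall.

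Define $\mathcal D$ by requiring that the periodic sequence $\mathcal D(\Gamma^\infty)^{-1}1$ have mean one, and write this sequence as $1+\nabla\chi$ with $\chi$ periodic. To relative order $J$, the number $\mathcal D$ is the harmonic mean of the $t_j$. For smooth $u$ vanishing at the hard walls, put

$$
g^u_j=d^{-1/2}\big[u(j/d)+d^{-1}\chi_ju'(j/d)\big].
$$

Then

$$
(\Gamma\nabla g^u)_j=d^{-3/2}\big[\mathcal Du'(j/d)+O(d^{-1}+e^{-cj}+e^{-c(d-j)})\big],
$$

and consequently

$$
\frac{d^2}{\mathcal D}\langle v,(h-\varepsilon_0)Fg^u\rangle\to\int_0^1\varphi'u'+\kappa_{\rm l}\varphi(0)u(0)+\kappa_{\rm r}\varphi(1)u(1).
$$

This is the bilinear form of Eq. (2). The trial vectors $Fg^{u_a}$ and the min-max principle bound the limits of the rescaled eigenvalues above by the $\omega_a$. Conversely, limits of eigenvectors are orthonormal weak solutions of Eq. (2). Hence the eigenvalues of $d^2(h-\varepsilon_0)/\mathcal D$ converge to the $\omega_a$. With suitable signs, the eigenvectors $v_a=Fg_a$ satisfy

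$$
\max_j|\sqrt d\,g_a(j)-u_a(j/d)|\to0,\qquad\|\nabla g_a\|=O(1/d).\tag{A11}
$$

*Part (b).* Suppose $\gamma_{\rm l}<0$. A slowly decaying exponential $g$ in Eq. (A9) shows that the lowest eigenvalue $E$ of $h-\varepsilon_0$ is at most $-c'$. Extend its eigenvector $v$ by zero to $\mathbb Z$. Then $(h^\infty-\varepsilon_0-E)v$ is exponentially localized at the two ends. Since $h^\infty-\varepsilon_0\ge0$, the operator $h^\infty-\varepsilon_0-E$ remains boundedly invertible after conjugation by a sufficiently slow exponential weight (the Combes-Thomas argument). Its inverse therefore has an exponentially decaying kernel, which proves (b).

Each half of $v$ is then an eigenvector up to an exponentially small error. If $\gamma_{\rm r}\ge0$, Eq. (A9) forces the right half to be exponentially small. If $\mu_{\rm l}=\mu_{\rm r}$, uniqueness and reflection symmetry give each half the limiting weight $1/2$.

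## Appendix B: Several extra bosons

Consider the MI with $N=L+M$. Equation (A6) still holds, with the same $\mathcal U$, but it no longer separates a low-energy band. We use form bounds instead.

Let $m_i=1$ if $n_i=2$ (a *doublon*), and $m_i=0$ otherwise. Call a site with $n_i\notin\{1,2\}$ an *obstacle*. For each configuration of obstacles, represent the doublons by Jordan-Wigner fermions $c_i$ on the remaining sites. For a matrix $k$, let $[k]$ be the compression of $\sum k_{ii'}c_i^\dagger c_{i'}$ to these states. This map preserves positivity. Define

$$
\Pi=\sum_{i<i'}e^{-|i-i'|/2}m_im_{i'},\qquad\mathcal K=[k]\ \text{ with }\ \langle v,kv\rangle=\|\nabla(v/F)\|^2 .
$$

For $b=c_{i'}/F_{i'}-c_i/F_i$ we have $m_im_{i'}=F_{i'}^2\,b^\dagger m_ib\le F_{i'}^2\,b^\dagger b$. Writing $b$ as a sum of increments gives

$$
\Pi\le C\mathcal K.\tag{B1}
$$

Let $h^I$ be the one-doublon block of $\tilde D_I$, so that $h=\sum_Ih^I$. Up to a constant, $\mathcal U^\dagger H\mathcal U=T+X$, where $T=[h-\varepsilon_0]$ and

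$$
X=U\mathcal O+V\sum_i\delta_i\delta_{i+1}+\varepsilon_0\Big(\sum_im_i-M\Big)+\sum_IX_I,\qquad X_I=\tilde D_I-[h^I].
$$

We have $\varepsilon_0=O(J)$ and $|\sum m_i-M|\le2\mathcal O$. The Hermitian operator $X_I$ vanishes on admissible words. Any other word on $I$ contains an obstacle or two doublons. On such words, $1+N_I$ is at most $C|I|$ times the sum of $\mathcal O$ and the number of doublon pairs, both counted within $I$.

The three kinds of terms in Eq. (A4) therefore contribute to $|\langle\sum_IX_I\rangle|$ as follows.

- The edge terms contribute at most $Cw_0\langle\mathcal O\rangle$.
- The terms of order $J^2$ contribute at most $CJ^2\langle\mathcal O+\Pi\rangle$.
- The term of order $J$ vanishes between obstacle-free words on $I$, because there $K^{\rm d}$ is exactly nearest-neighbor fermion hopping. It contributes at most $CJ(\langle\mathcal O\rangle+\langle\mathcal O\rangle^{1/2}\langle\Pi\rangle^{1/2})$.

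Together with Eq. (A1), this gives for small $J_0$ and $w_0$

$$
X\ge c\,\mathcal O-CJ^2\Pi,\qquad|\langle\phi,X\phi'\rangle|\le C\|(\mathcal O+\Pi)^{1/2}\phi\|\,\|(\mathcal O+\Pi)^{1/2}\phi'\|.\tag{B2}
$$

Equations (A10), (B1) and (B2) imply, for large $L$,

$$
T+X\ge cJ\,\mathcal K+c\,\mathcal O-C'/L^2.\tag{B3}
$$

The smallness conditions used here do not involve $M$.

The Slater determinants $\zeta$ of $M$ orbitals $v_a$ form a basis of the obstacle-free states, with $T\zeta=e_\zeta\zeta$. For fixed orbital labels, Eq. (A11) gives

$$
\langle m_im_{i'}\rangle_\zeta=\sum_{a<b}|v_a(i)v_b(i')-v_a(i')v_b(i)|^2\le\frac{C'}L\sum_a|g_a(i)-g_a(i')|^2 .
$$

Hence $\langle\Pi\rangle_\zeta=O(L^{-3})$. By the min-max principle, the $n$th eigenvalue $E_n$ of $T+X$ is at most the $n$th value of $e_\zeta$ plus $O(L^{-3})$.

For the corresponding eigenvector $\Psi_n$, Eqs. (B1) to (B3) show that $\langle\mathcal K\rangle$, $\langle\mathcal O\rangle$, $\langle\Pi\rangle$ and $\langle T\rangle$ are all $O(L^{-2})$. Thus

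$$
(E_n-e_\zeta)\langle\zeta,\Psi_n\rangle=\langle\zeta,X\Psi_n\rangle=O(L^{-5/2}).\tag{B4}
$$

By Eq. (A10), the $(k+1)$th eigenvalue of $h-\varepsilon_0+C'/L^2$ is at least $cJk^2/L^2$. The projection $\Psi_n^{(k)}$ of $\Psi_n$ onto determinants of the lowest $k$ orbitals therefore satisfies

$$
\|\Psi_n-\Psi_n^{(k)}\|^2\le C'(k^{-2}+L^{-2}).\tag{B5}
$$

Along subsequences, the coefficients $\langle\zeta,\Psi_n\rangle$ thus converge in $\ell^2$ to orthonormal vectors. By Eq. (B4), each limit is supported on determinants with $\lim L^2e_\zeta=\lim L^2E_n$. The limits of $L^2E_n$ are therefore free-fermion levels, each occurring at most with its multiplicity. The upper bound shows that they are the lowest ones. This proves Theorem 1(a).

The lowest determinant $\zeta_0$ is nondegenerate in the limit. With a suitable sign, $\Delta\Psi=\Psi_0-\zeta_0$ thus tends to zero. Moreover,

$$
\langle\Delta\Psi,(T+X-E_0)\Delta\Psi\rangle=\langle\zeta_0,(T+X-E_0)\zeta_0\rangle=o(L^{-2}).
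$$

Equation (B3) now gives

$$
\|\Delta\Psi\|\to0,\qquad\langle\Delta\Psi,(\mathcal K+\mathcal O)\Delta\Psi\rangle=o(L^{-2}).\tag{B6}
$$

Below, the ground state is written as $\mathcal U\Psi_0$ in all cases. For one defect, $\Psi_0=\zeta_0$ is the lowest eigenvector of $h$.

## Appendix C: Superfluid correlations

Apply Eq. (A2) to the successive factors of $\mathcal U$. This gives

$$
\mathcal U^\dagger a_i\,\mathcal U=\sum_{I\ni i}O_{i,I},\qquad\sum_Ie^{|I|}|O_{i,I}|\le C .
$$

The terms lower $N_I$ by one and are translation covariant in the bulk. Their sum differs from $a_i$ by $O(J)$ in this norm. In the matrix element of $O_{i,I}^\dagger O_{i',I'}$, intervals longer than $|i-i'|/3$ contribute an exponentially small total. We may therefore take $I$ and $I'$ to be well separated.

*Walls.* A nonzero matrix element between $\psi_j$ and $\psi_k$ requires the two words to differ in $I$ and in $I'$, and to agree in between. Two wall words agree outside their cores and differ at every site between the cores. The matrix element therefore vanishes once $|i-i'|$ exceeds a fixed constant. This proves the exponential bound.

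*MI.* We have $\|\mathcal U^\dagger a_i\,\mathcal U\phi\|\le C\|(1+\mathcal O)^{1/2}\phi\|$. By Eq. (B6), the part of $\Delta\Psi$ with obstacles contributes $o(1/L)$.

Between obstacle-free vectors, a doublon must be removed from $I'$ and added to $I$. With $m_I=\sum_{k\in I}m_k$, this gives

$$
|\langle\phi,O_{i,I}^\dagger O_{i',I'}\phi'\rangle|\le C|I||I'|\,|O_{i,I}||O_{i',I'}|\,\|m_I^{1/2}\phi\|\,\|m_{I'}^{1/2}\phi'\|.
$$

The inequality preceding Eq. (A10) implies $m_k\le C(M/L+L\mathcal K)$ on these vectors. By Eq. (B6), the rest of $\Delta\Psi$ also contributes $o(1/L)$. The same bound lets us take the limit for $\zeta_0$ term by term in $I$ and $I'$.

The amplitudes of $\zeta_0$ are $O(L^{-M/2})$. Words with a further doublon in $I\cup I'$ therefore contribute $O(L^{-2})$. By Eq. (A11), the remaining words give a Riemann sum for $\rho_M(x,y)/L$. Summing over $I$ and $I'$ yields Eq. (4), with

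$$
Z=\Big(\sum_I\sum_{j\in I}\langle{\rm vac}|O_{i,I}|\psi_j\rangle\Big)^2=2+O(J).
$$

*DW$_1$.* The last step applies with one hole in place of the doublon. The matrix element is now $\langle\psi_j|O_{i,I}|{\rm vac}\rangle$. At $J=0$ its sum equals $\sqrt2$ for odd $i$. This completes the proof of Theorem 2.

## Appendix D: Entanglement spectra

*Localizing the unitary at the cut.* We use the construction of Ref. [16]. Put $A(s)=A_n$ for $n\le s<n+1$, and let $\mathcal U(s)$ be the part of the ordered product $\mathcal U$ from $s$ to $\infty$. Let $A^\times$ consist of the terms that cross the cut, and define $\mathcal U_0(s)$ by omitting them. Then $W(s)=\mathcal U_0(s)^\dagger\mathcal U(s)$ obeys

$$
-\partial_sW=\mathcal U_0^\dagger A^\times\mathcal U_0\,W .
$$

By Eq. (A2), this generator is a sum of terms crossing the cut, and its norm $\|\cdot\|_1$ is integrable in $s$. Put $W=W(0)$. Keeping only terms within the window of $2r$ sites around the cut gives a unitary $W_r$ with

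$$
\|W-W_r\|\le Ce^{-r}.\tag{D1}
$$

In the bulk, $W_r$ is independent of $L$ and symmetric under reflection about the cut. Since $\mathcal U_0$ factorizes across the cut, the ground state has the entanglement spectrum of $W\Psi_0$.

*Spectrum.* We use Mirsky's inequality [17]: the $\ell^2$ distance between the ordered Schmidt coefficients of two vectors is at most the distance between the vectors.

Let $\lambda^{(r)}$ be the spectrum of $W_r$ applied to a vacuum word. It is the same for the two DW vacua, which are mirror images about the cut. By Lemmas 1 to 3, the ground state of the defect-free chain is $\mathcal U|{\rm vac}\rangle$. Equation (D1) then shows that its spectrum converges to $\lambda^{\rm bulk}=\lim_r\lambda^{(r)}$.

Now fix $r$, and remove from $\zeta_0$ all words with a bad bond within $r+2$ sites of the cut. The removed part tends to zero in norm, by Eq. (A11) or Theorem 1(b). What remains has the form

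$$
\zeta'=\sum_{m=0}^M\zeta^{\rm out}_m\otimes|{\rm vac}_m\rangle .
$$

Here $m$ defects lie on the left, $\zeta_m^{\rm out}$ lives outside the window, and ${\rm vac}_m$ is a vacuum word on the window. Different values of $m$ can be distinguished on either side without using the window. The spectrum of $W_r\zeta'$ is therefore exactly $\lambda^{(r)}$ tensored with the spectrum of $\zeta'$.

For one defect, the spectrum of $\zeta'$ consists of the weights on the two sides, which were found in Appendix A.4. For a Slater determinant, rotate the orbitals so that their overlap matrix on the left block is diagonal. Their left parts are then mutually orthogonal, and so are their right parts. The spectrum is thus a product of two-level spectra, which converges to $\bigotimes_a\{p_a,1-p_a\}$ by Eq. (A11).

Using Eqs. (B6) and (D1), and letting first $L\to\infty$ and then $r\to\infty$, proves Eq. (5).

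*Entropy.* The Schmidt rank is unbounded, so convergence of the entropy requires a uniform tail bound, as in proofs of the area law [18]. Let $\lambda_1\ge\lambda_2\ge\dots$ be the spectrum at size $L$, and put $\Lambda(n)=\sum_{j>n}\lambda_j$.

The vector $\Psi_0^{(k)}$ has Schmidt rank at most $(k+1)^M$. For one defect, $\Psi_0$ itself has bounded rank and is used instead. In both cases the window holds at most $4r$ bosons, so $W_r$ multiplies the rank by at most $e^{Cr}$. Choosing $k=\lceil e^r\rceil$ in Eqs. (B5) and (D1) gives

$$
\Lambda(n)\le C'(n^{-c'}+L^{-2}).
$$

Also $\Lambda(n)=0$ for $n\ge2^{L+N}$. Hence $\Lambda(n)\le C'/(\ln n)^2$, uniformly in $L$. The inequality $-\lambda\ln\lambda\le2\lambda\ln j+j^{-2}$ and summation by parts now yield

$$
-\sum_{j>n}\lambda_j\ln\lambda_j\le\frac{C'}{\ln n}.
$$

The entropy therefore converges to the entropy of the limiting spectrum. The same argument applies to the defect-free chain and shows that $S_{\rm bulk}$ is finite. Entropy is additive over the product (5), which proves Eq. (6) and completes the proof of Theorem 3.
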